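\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Busemann functions of arbitrary rays]
{Busemann functions of arbitrary geodesic rays\\ in the Newtonian $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two geodesic rays of the Jacobi-Maupertuis metric, at any energy $h\geq0$, have the same Busemann function. This happens exactly when their difference is a stable Jacobi field up to an error $O(\sqrt t)$. Outside a doubly degenerate case, which cannot occur for three bodies, the condition says simply that the distance between the rays is $O(\sqrt t)$, and this rate is optimal. As a consequence, the limit shape determines the Busemann function whenever its clusters are local minima of the potential. This extends the theorem of Maderna and Venturelli on hyperbolic rays. Without minimality the extension is false. We show that every non-spiraling Euler configuration is the limit shape of geodesic rays with a continuum of different Busemann functions. In particular, there are non minimal central configurations whose parabolic homothetic motion is a geodesic ray.
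\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the boundary at infinity of the nonnegative energy levels of the $N$-body problem. We begin with the notation. The bodies have masses $m_1,\dots,m_N>0$ and move in a Euclidean space $E$ with $\dim E\geq2$. Norms, gradients and Hessians in $E^N$ refer to the mass inner product. For $x=(r_1,\dots,r_N)$ we put $r_{ij}=|r_i-r_j|$ and
\[
U(x)=\sum_{i<j}m_im_j\,r_{ij}^{-1}.
\]
We write $\Delta$ for the collision set and $\Omega$ for its complement. A \emph{motion} is a solution of $\ddot x=\nabla U(x)$ in $\Omega$, and its energy is $\frac12\norm{\dot x}^2-U(x)$. Given $h\geq0$, the action of an absolutely continuous curve is
\[
\A(\gamma)=\int\Big(\tfrac12\norm{\dot\gamma}^2+U(\gamma)+h\Big)\,dt .
\]
Its infimum $\phi_h(x,y)$ over the curves from $x$ to $y$, of any duration, is the distance on $E^N$ defined by the Jacobi-Maupertuis metric $2(h+U)\norm{dx}^2$. For $x\neq y$ the infimum is attained \cite{dLM,MV1}. By Marchal's theorem \cite{Mar,Che}, the minimizers are motions of energy $h$ at all interior times.

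\subsection{Expansive motions and their limit shapes}

A motion defined on a half-line is \emph{expansive} if all the $r_{ij}$ tend to infinity. By the results of Pollard \cite{Pol} and of Marchal and Saari \cite{MS}, there are then $a\in E^N$ and $k>0$ such that
\begin{equation}\label{eq:MS}
x(t)=at+O(t^{2/3}),\qquad r_{ij}(t)\geq k\,t^{2/3}\quad\text{for large } t .
\end{equation}
The classes of the relation $a_i=a_j$ are called \emph{clusters}. We split $U=U_a+V$, where $U_a$ collects the terms with $a_i=a_j$, and we set
\[
W(y)=U_a(y)+\tfrac19\norm{y}^2 .
\]
A point $c$ is critical for $W$ when each of its clusters is a central configuration centered at the origin, of the size for which $ct^{2/3}$ solves $\ddot x=\nabla U_a(x)$. Wang and Yu \cite{WY} have recently proved that there is such a point $c$ with
\begin{equation}\label{eq:shape}
x(t)=at+t^{2/3}\big(c+o(1)\big),\qquad
\dot x(t)=a+t^{-1/3}\big(\tfrac23c+o(1)\big).
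\end{equation}
A proof is included in Section \ref{s:shape}. The energy of the motion is $\frac12\norm a^2$.

\begin{definition}[Limit shape]
A \emph{limit shape} is a pair $(a,c)$, where $a\in E^N$ and $c$ is a critical point of $W$. We write $Q=D^2U_a(c)$, and we define $\nu=\nu(a,c)$ by saying that $-\nu$ is the least eigenvalue of $Q$.

The limit shape is \emph{locally minimal} if $c$ is a local minimum of $W$, not necessarily strict. A cluster of $c$ is \emph{minimal} if it minimizes its own potential among the configurations with the same moment of inertia. It is \emph{flat} if it lies in a hyperplane of $E$.
\end{definition}

Along a motion satisfying \eqref{eq:shape} we have $t^2D^2U(x(t))\to Q$. Hyperbolic motions are those with $a\in\Omega$. Their limit shape $(a,0)$ is locally minimal, and $\nu=0$.

\begin{definition}[Exceptional motions]
An expansive motion is \emph{exceptional} if $\nu=1/4$ and there is no $\mu<2/3$ for which $x(t)=at+ct^{2/3}+O(t^\mu)$.
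\end{definition}

This requires two coincidences: $Q$ must have the eigenvalue $-1/4$, and some cluster must be a degenerate central configuration (Remark \ref{r:nondeg}). It never happens if the clusters have at most three bodies.

\subsection{Geodesic rays and their Busemann functions}

A \emph{geodesic ray} of energy $h$ is a curve $\gamma:[t_0,+\infty)\to E^N$ such that $\A(\gamma|_{[t_0,t]})=\phi_h(\gamma(t_0),\gamma(t))$ for all $t>t_0$. We denote this length by $\ell_\gamma(t)$. Thus rays are always parametrized by Newtonian time. The Busemann function of $\gamma$ is
\[
b_\gamma(x)=\lim_{t\to+\infty}\ \phi_h(x,\gamma(t))-\ell_\gamma(t).
\]
Burgos and Maderna \cite{BM} proved that every geodesic ray is expansive, so every ray has a limit shape.

Maderna and Venturelli \cite{MV2} showed that two \emph{hyperbolic} rays have the same Busemann function, up to a constant, if and only if they have the same limit shape, and if and only if they stay at bounded distance. They also showed that every hyperbolic motion is eventually a ray.

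For the other rays, the results we know of concern minimal clusters. Rays with such a limit shape start from every configuration (Percino and S\'anchez-Morgado \cite{PS}, Polimeni and Terracini \cite{PT}). The regularity of the associated solutions of the Hamilton-Jacobi equation is studied in \cite{BPT}. For a parabolic minimal limit shape, Yang and Zhang \cite{YZ} proved that the ray is unique from almost every point, and that every motion is eventually a ray. The latter was known for the Lagrange configuration from the work of Moeckel, Montgomery and S\'anchez Morgado \cite{MMS}. Wu \cite{Wu2} extended it to all limit shapes with minimal clusters, and showed that the remainder in the expansion of $x(t)$ is then $O(t^{1/3})$.

Our first theorem applies to all rays. Recall that a Jacobi field along a ray $\gamma$ is a solution of $\ddot J=D^2U(\gamma)J$. It is \emph{stable} if it is the limit, as $T\to+\infty$, of the Jacobi fields which agree with it at a given time and vanish at time $T$.

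\begin{theorem}\label{t:main}
For any two geodesic rays $\gamma_1,\gamma_2$ of energy $h\geq0$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] The function $b_{\gamma_1}-b_{\gamma_2}$ is constant.
\item[(2)] There is a stable Jacobi field $J$ along $\gamma_2$ with $\gamma_1(t)-\gamma_2(t)=J(t)+O(\sqrt t)$.
\end{enumerate}
They imply that the rays have the same limit shape, and that $\gamma_1(t)-\gamma_2(t)=O(t^{1/2+\eps})$ for all $\eps>0$. The next two conditions are equivalent to each other and imply \emph{(1)}.
\begin{enumerate}
\item[(3)] $\norm{\gamma_1(t)-\gamma_2(t)}=O(\sqrt t)$.
\item[(4)] $\phi_h(\gamma_1(t),\gamma_2(t))=O\big(\sqrt{\ell_{\gamma_2}(t)}\big)$.
\end{enumerate}
If $\gamma_2$ is not exceptional, all four conditions are equivalent.
\end{theorem}

The uniqueness theorem of \cite{MV2} is the case $a\in\Omega$ of the next statement.

\begin{theorem}\label{t:min}
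If the limit shape of $\gamma_2$ is locally minimal, then conditions \emph{(1)--(4)} are also equivalent to each of the following.
\begin{enumerate}
\item[(5)] The two rays have the same limit shape.
\item[(6)] $\norm{\gamma_1(t)-\gamma_2(t)}=O(t^{1/3})$.
\end{enumerate}
\end{theorem}

One would like to drop the minimality hypothesis. It has been an open question whether it is automatic: already for homothetic parabolic motions, no ray with a non minimal shape was known, see \cite{dLM,Mad,PS}. The second variation argument of Barutello and Secchi \cite{BS}, used in \cite{MMS} for the Euler configurations, gives the necessary condition $\nu\leq1/4$, called \emph{non-spiraling}. We show that this condition is sufficient for flat clusters, and that uniqueness then fails.

\begin{theorem}\label{t:flat}
Let $(a,c)$ be a limit shape each of whose clusters is minimal or flat. When $\dim E\geq N-1$, every limit shape has this property.
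\begin{enumerate}
\item[(i)] If $\nu\leq2/9$, the rays with this limit shape define exactly one Busemann function, up to a constant.
\item[(ii)] If $2/9<\nu\leq1/4$, they define a continuum of Busemann functions, no two of which differ by a constant.
\item[(iii)] If $\nu>1/4$, there is no ray with this limit shape.
\end{enumerate}
In cases \emph{(i)} and \emph{(ii)}, every non exceptional motion with limit shape $(a,c)$ is a geodesic ray from some time on.
\end{theorem}

In case (i) all the clusters are minimal, and the last assertion is Wu's theorem. Theorem \ref{t:flat} covers every limit shape of the three-body problem and of the spatial four-body problem. The following example shows that the rate $\sqrt t$ is optimal.

\begin{corollary}\label{c:euler}
Take three bodies with masses $1,m,1$, and the Euler configuration $c$ with $m$ in the middle, which is not minimal. The homothetic motion $ct^{2/3}$, $t\geq0$, is a geodesic ray if and only if $m\geq55/4$.

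Moreover, let $f(t)=t^\mu$ with $1/3<\mu<2/3$, or $f(t)=\sqrt t\log t$. For a suitable $m$ there are two rays with limit shape $(0,c)$ such that $\norm{\gamma_1(t)-\gamma_2(t)}/f(t)\to1$. Their Busemann functions differ by a constant if and only if $f(t)=O(\sqrt t)$. With a fourth body, such pairs exist at every energy $h>0$.
\end{corollary}

\begin{remark}
Two questions are left open. For exceptional rays we do not know whether (1) implies (3), so there the exact criterion is (2). We also do not decide which limit shapes with $\nu\leq 1/4$ belong to rays when some cluster is neither minimal nor flat.
\end{remark}

Throughout, $C$ and $k$ denote positive constants which may change from line to line. We use repeatedly that $\norm{D^jU(x)}\leq C\dist(x,\Delta)^{-j-1}$.

\section{Dominated functions and stable Jacobi fields}

\subsection{Dominated functions}

A function $u:E^N\to\R$ is \emph{dominated} if it is $1$-Lipschitz for $\phi_h$. We say that a ray $\gamma$ \emph{calibrates} $u$ if
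\[
u(\gamma(t))-u(\gamma(t'))=\A(\gamma|_{[t,t']})\qquad\text{for all } t<t'.
\]
In the convention of \cite{MV2}, it is the reversed curve that is calibrating. The function $b_\gamma$ is dominated, and $\gamma$ calibrates it. The next observation is familiar from the theory of the detour cost, see \cite{AGW}.

\begin{lemma}\label{l:sup}
If $\gamma$ is a ray and $u$ is dominated, then
\[
\sup\,(u-b_\gamma)=\lim_{t\to+\infty}(u-b_\gamma)(\gamma(t)).
\]
\end{lemma}

\begin{proof}
Since $b_\gamma(\gamma(t))=-\ell_\gamma(t)$, domination gives
\[
u(x)\leq\big[\phi_h(x,\gamma(t))-\ell_\gamma(t)\big]+(u-b_\gamma)(\gamma(t)).
\]
The bracket tends to $b_\gamma(x)$. Hence $(u-b_\gamma)(x)\leq\liminf\,(u-b_\gamma)(\gamma(t))$ for every $x$.
\end{proof}

\subsection{Stable Jacobi fields}\label{ss:jacobi}

Restricting a ray to a later half-line changes $b_\gamma$ by a constant. We may therefore assume that the rays under study are defined and collision free on $[t_0-1,+\infty)$, for some $t_0\geq1$. Fix such a ray $\gamma$ and put $A(t)=D^2U(\gamma(t))$.

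\begin{lemma}[cf. \cite{BS,MMS}]\label{l:quarter}
The limit shape of a ray satisfies $\nu\leq1/4$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector with $Qe=-\nu e$, and let $\varphi$ be smooth with compact support. Apply the second variation of the action to $\sqrt t\,\varphi(\log t-s_0)\,e$ and let $s_0\to+\infty$. The limit is $\int\varphi'^2+(\frac14-\nu)\varphi^2$. This is nonnegative for all $\varphi$ only if $\nu\leq1/4$.
\end{proof}

As $\gamma$ is minimizing, it has no pair of conjugate points in $[t_0,+\infty)$. For $t_0\leq t_1<T$ and $X\in E^N$, let $J_T$ be the Jacobi field with $J_T(t_1)=X$ and $J_T(T)=0$. We use the classical theory of principal solutions \cite{Gre}, \cite[Ch.~XI, \S10]{Har}, in the following form. There is a solution of $\ddot Y=AY$, invertible for all $t\geq t_0$, such that $S=\dot YY^{-1}$ is symmetric,
\begin{equation}\label{eq:principal}
\int^{+\infty}\norm{Y^{-\top}v}^2\,dt=+\infty\qquad\text{for all } v\neq0,
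\end{equation}
and $J_T\to Y(\cdot)\,Y(t_1)^{-1}X$ in $C^1$ on compact intervals as $T\to+\infty$. Thus the stable Jacobi fields are the solutions of $\dot J=SJ$, and $\dot S+S^2=A$.

We also need a scalar barrier. Given $C,\kappa>0$, put
\[
q(t)=t^{-2}\big(\tfrac14+Ct^{-\kappa}\big),\qquad\psi(t)=\sqrt t\,(1-t^{-\kappa/2}).
\]
Since $\ddot\psi+\psi/(4t^2)=-\frac14\kappa^2\,t^{-(3+\kappa)/2}$, we have
\begin{equation}\label{eq:barrier}
\psi>0\quad\text{and}\quad\ddot\psi+q\psi\leq0\qquad\text{for large } t.
\end{equation}

\begin{proposition}\label{p:jacobi}
The following holds along every ray $\gamma$.
\begin{enumerate}
\item[(a)] $S(t)=O(1/t)$.
\item[(b)] A Jacobi field $J$ is stable if $\int^{+\infty}\norm{\dot J-SJ}^2dt<+\infty$, or if $J=O(\sqrt t)$.
\item[(c)] For each $\eps>0$ there is $C$ such that, if $t_1$ is large and $T$ is large in terms of $t_1$, then $\norm{J_T(t)}\leq C\norm X(t/t_1)^{1/2+\eps}$ on $[t_1,T]$. In particular, stable fields are $O(t^{1/2+\eps})$.
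\item[(d)] If $\gamma$ is not exceptional, stable fields are $O(\sqrt t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For a unit vector $e$, the function $g=\inner{Se}{e}$ satisfies $\dot g\leq\lambda^2-g^2$ on $[t/2,2t]$, with $\lambda=C/t$. As $g$ is finite on this interval, comparison gives $|g(t)|\leq\lambda\coth(\lambda t/2)=O(1/t)$.

(b) The vector $v=Y^\top(\dot J-SJ)=Y^\top\dot J-\dot Y^\top J$ is constant, and $J$ is stable if and only if $v=0$. The first claim follows from \eqref{eq:principal}. For the second, suppose $v\neq0$ and let $g=\inner{Y^{-1}J}{v}$. Then $\dot g=\norm{Y^{-\top}v}^2$, so $g\to+\infty$. Also $g^2\leq\norm J^2\dot g$. Hence
\[
\int^{+\infty}\norm J^{-2}dt\leq\int^{+\infty}\dot g\,g^{-2}dt<+\infty,
\]
which is impossible if $J=O(\sqrt t)$.

(c) Since $\dot J_T(t_1)\to S(t_1)X$, part (a) gives $t_1\norm{\dot J_T(t_1)}\leq C\norm X$ for large $T$. We have $t^2A\to Q$ and $J_T(T)=0$. So we can apply parts (a) and (b) of Lemma \ref{l:linear} in the Appendix, with $\delta=0$ and some $\beta\in(\frac12,\frac12+\eps)$.

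(d) Either $\nu<1/4$, or $\nu=1/4$ and $t^2A-Q=O(t^{-\kappa})$ for some $\kappa>0$. In both cases $A\geq-q$ for large $t$, with $q$ as above. Take $t_1$ large and $X\neq0$. The function $r=\norm{J_T}$ is positive on $[t_1,T)$, where it satisfies $\ddot r\geq-qr$. By \eqref{eq:barrier}, $\dot r\psi-r\dot\psi$ is nondecreasing. Its limit at $T$ is nonpositive, so $r/\psi$ is nonincreasing. Therefore $\norm{J_T(t)}\leq\norm X\psi(t)/\psi(t_1)$, and we let $T\to+\infty$.
\end{proof}

\section{Proofs of the first two theorems and their corollaries}

\subsection{Theorem of the bridge}

When two rays have the same Busemann function, one can pass from the first to the second at an arbitrarily small extra cost. The main difficulty is to keep these passages close to the rays. This is the content of the following result, which we prove in Section \ref{s:bridge}.

\begin{theorem}[Theorem of the bridge]\label{t:bridge}
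Suppose that $b_{\gamma_1}-b_{\gamma_2}$ is constant. Then $\gamma_1$ and $\gamma_2$ have the same limit shape. Moreover, there are motions $\sigma_n:[t_0,\tau_n]\to\Omega$, with $\tau_n\to+\infty$, which converge to $\gamma_1$ in $C^1$ on compact intervals and for which $w_n=\sigma_n-\gamma_2$ has the following properties.
\begin{enumerate}
\item[(i)] For each $\eps>0$ there is $C$ such that $\norm{w_n(t)}\leq Ct^{1/2+\eps}$ on $[t_0,\tau_n]$ for all large $n$.
\item[(ii)] $\norm{w_n(\tau_n)}+\tau_n\norm{\dot w_n(\tau_n)}=o(\sqrt{\tau_n})$.
\end{enumerate}
\end{theorem}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:min}}

In this subsection $w=\gamma_1-\gamma_2$ and $b_i=b_{\gamma_i}$. The operators $A$ and $S$ are those of $\gamma_2$, and we fix $\eps=1/50$. By \eqref{eq:MS}, for large $t$,
\begin{equation}\label{eq:third}
\norm{D^3U}\leq Ct^{-8/3}\quad\text{at distance } O(t^{1/2+\eps})\text{ from }\gamma_2(t).
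\end{equation}

\begin{lemma}\label{l:split}
If $w=O(t^{1/2+\eps})$, then $w=\tilde J+p$, where $\tilde J$ is a Jacobi field along $\gamma_2$ and $\norm p+t\norm{\dot p}=O(t^{2/5})$. In particular $\dot p-Sp=O(t^{-3/5})$.
\end{lemma}

\begin{proof}
By \eqref{eq:third}, $t^2(\ddot w-Aw)=O(t^{1/3+2\eps})$, and $1/3+2\eps<3/8$. Apply Lemma \ref{l:linear}(c) with some $\beta\in(3/8,2/5)$ and
\[
g(t,p)=(t^2A-Q)\,p+t^2(\ddot w-Aw).
\]
It gives $p=O(t^{2/5})$ with $\dot p=O(t^{-3/5})$ and $\ddot p-Ap=\ddot w-Aw$. The last assertion follows from Proposition \ref{p:jacobi}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{(1) implies (2).} Theorem \ref{t:bridge} gives the equality of the limit shapes, and the bound $w=O(t^{1/2+\eps'})$ for every $\eps'>0$. The Riccati equation for $S$ yields the identity
\[
\frac{d}{dt}\inner{\dot w_n-Sw_n}{w_n}=\norm{\dot w_n-Sw_n}^2+\inner{\ddot w_n-Aw_n}{w_n}.
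\]
Integrate it over $[t_1,\tau_n]$, with $t_1$ large and fixed. By \eqref{eq:third} and (i), the last term is $O(t^{-7/6+3\eps})$ uniformly in $n$, hence integrable. The boundary term at $t_1$ converges. The one at $\tau_n$ tends to zero, by (ii) and Proposition \ref{p:jacobi}(a). So the integrals of $\norm{\dot w_n-Sw_n}^2$ are bounded, and by Fatou's lemma $\dot w-Sw$ is square integrable at infinity.

By Lemma \ref{l:split} the same is true of $\dot{\tilde J}-S\tilde J$. Hence $\tilde J$ is stable by Proposition \ref{p:jacobi}(b), and (2) holds.

\emph{(2) implies (1).} By Proposition \ref{p:jacobi}(c) we have $w=O(t^{1/2+\eps})$, so Lemma \ref{l:split} applies. The Jacobi field $\tilde J-J$ is $O(\sqrt t)$, hence stable. Thus $\tilde J$ is stable, and
\begin{equation}\label{eq:small}
\inner{\dot w-Sw}{w}=\inner{\dot p-Sp}{w}=O(t^{-1/10+\eps}).
\end{equation}

Fix a large $t_1$, and let $J_T$ satisfy $J_T(t_1)=w(t_1)$ and $J_T(T)=0$. For large $T$, Proposition \ref{p:jacobi}(c) gives $\norm{J_T(t)}\leq Ct^{1/2+\eps}$ on $[t_1,T]$, with $C$ independent of $t_1$ and $T$. We now exchange the two rays on this interval. The curve $\gamma_2+J_T$ joins $\gamma_1(t_1)$ to $\gamma_2(T)$, and the curve $\gamma_1-J_T$ joins $\gamma_2(t_1)$ to $\gamma_1(T)$.

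Expand $U$ to second order. By \eqref{eq:third}, both the remainder and the error made in replacing $D^2U(\gamma_1)$ by $A$ contribute $O(t^{-7/6+3\eps})$ to the integrand. Integrating by parts, we obtain for the actions on $[t_1,T]$
\begin{align*}
\A(\gamma_2+J_T)-\A(\gamma_2)&=-\inner{\dot\gamma_2}{w}(t_1)-\tfrac12\inner{\dot J_T}{w}(t_1)+O(t_1^{-1/6+3\eps}),\\
\A(\gamma_1-J_T)-\A(\gamma_1)&=\phantom{-}\inner{\dot\gamma_1}{w}(t_1)-\tfrac12\inner{\dot J_T}{w}(t_1)+O(t_1^{-1/6+3\eps}).
\end{align*}
Since $b_i$ is dominated and is calibrated by $\gamma_i$, the left hand sides are at least $b_2(\gamma_1(t_1))-b_2(\gamma_2(t_1))$ and $b_1(\gamma_2(t_1))-b_1(\gamma_1(t_1))$ respectively. Add the two inequalities and let $T\to+\infty$. With $D=b_2-b_1$ we get
\[
D(\gamma_1(t_1))-D(\gamma_2(t_1))\leq\inner{\dot w-Sw}{w}(t_1)+O(t_1^{-1/6+3\eps}).
\]
As $t_1\to+\infty$, the right hand side tends to zero by \eqref{eq:small}. The left hand side tends to $\sup D-\inf D$ by Lemma \ref{l:sup}. So $D$ is constant.

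\emph{Conditions (3) and (4).} Condition (3) is (2) with $J=0$. If $\gamma_2$ is not exceptional, then (2) implies (3) by Proposition \ref{p:jacobi}(d).

To compare (3) with (4), put $\lambda(t)=1$ if $h>0$ and $\lambda(t)=t^{-1/3}$ if $h=0$. We have $\ell_{\gamma_2}=\int\norm{\dot\gamma_2}^2$, so by \eqref{eq:shape} the ratio $\ell_{\gamma_2}(t)/(t\lambda(t)^2)$ has a positive finite limit. Next,
\[
\phi_h(\gamma_1(t),\gamma_2(t))\geq k\,\lambda(t)\norm{w(t)}.
\]
This is clear for $h>0$. For $h=0$, the ball of radius $\norm{w(t)}$ about $\gamma_2(t)$ lies at distance $O(t^{2/3})$ from the origin, so $U\geq kt^{-2/3}$ on it. Thus (4) implies (3). Conversely, if (3) holds then $U\leq Ct^{-2/3}$ on the segment joining $\gamma_1(t)$ to $\gamma_2(t)$. The length of this segment is then at most $C\lambda(t)\norm{w(t)}$, which gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:min}]
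By Theorem \ref{t:main}, (3) implies (1) and (1) implies (5). By Proposition \ref{p:rate} below, (5) implies (6). Clearly (6) implies (3).
\end{proof}

\subsection{Corollaries}

The uniqueness statements of \cite{MV2} for solutions of the Hamilton-Jacobi equation and for rays extend as follows. For minimal clusters, see also \cite{BPT,YZ} regarding part (b).

\begin{corollary}
Let $(a,c)$ be a locally minimal limit shape of a ray $\gamma$.
\begin{enumerate}
\item[(a)] Let $u$ be dominated. Suppose that every configuration is the origin of a ray with limit shape $(a,c)$ which calibrates $u$. Then $u-b_\gamma$ is constant.
\item[(b)] Almost every configuration is the origin of at most one ray with limit shape $(a,c)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{t:min}, every ray with this limit shape has Busemann function $b_\gamma$, up to a constant, and so calibrates $b_\gamma$.

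In (a), the function $u-b_\gamma$ is constant along the given ray from $x$. By Lemma \ref{l:sup}, its value at $x$ is $\sup(u-b_\gamma)$.

For (b), note that $b_\gamma$ is locally Lipschitz in $\Omega$, hence differentiable almost everywhere. Let $x\in\Omega$ be a point of differentiability, and let $v$ be the velocity at $x$ of a calibrating ray. Domination gives $\norm{\nabla b_\gamma(x)}\leq\sqrt{2(h+U(x))}=\norm v$, and calibration gives $\inner{\nabla b_\gamma(x)}{v}=-\norm v^2$. Hence $v=-\nabla b_\gamma(x)$.
\end{proof}

\begin{remark}
It is shown in \cite{MV2} that only one horofunction is directed by a given $a\in\Omega$. This fails for every $a\neq0$ with collisions. Indeed, if the clusters of $c$ are minimal, then $(a,c)$ and $(a,-c)$ are distinct limit shapes of rays, and Theorem \ref{t:main} separates their Busemann functions.
\end{remark}

\section{Convergence to the limit shape}\label{s:shape}

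Given $a\in E^N$ and a motion $x$, we write
\[
x(t)=at+t^{2/3}y(s),\qquad s=\log t,
\]
and a prime denotes $d/ds$. Since $U_a$ is invariant under translations along $a$, Newton's equation becomes
\begin{equation}\label{eq:y}
y''+\tfrac13y'=\nabla W(y)+f,\qquad f=t^{-2/3}\,\nabla V(x(t)/t).
\end{equation}
As long as $x(t)/t$ stays in a fixed small ball about $a$, we have
\begin{equation}\label{eq:f}
\norm{f}\leq M\omega,\qquad\text{where }\omega(s)=e^{-2s/3},
\end{equation}
for a constant $M$. The function $\calE=W(y)-\frac12\norm{y'}^2$ is then almost increasing:
\begin{equation}\label{eq:mono}
\calE'=\tfrac13\norm{y'}^2-\inner{y'}{f}\geq\tfrac16\norm{y'}^2-\tfrac32M^2\omega^2 .
\end{equation}

The next lemma uses the Lyapunov function of Haraux and Jendoubi \cite{HJ}, corrected for the forcing term as in \cite{WY}. What we need is a version that is uniform over finite intervals.

\begin{lemma}[Trapping]\label{l:trap}
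Let $c$ be a critical point of $W$, and let $M,\rho>0$. There is $\eps>0$ with the following property. If $y$ satisfies \eqref{eq:y} and \eqref{eq:f} on $[s_0,s_1]$, and
\[
e^{-s_0}+\norm{y(s_0)-c}+\norm{y'(s_0)}\leq\eps,\qquad\calE(s_1)\leq W(c)+\eps,
\]
then $\norm{y-c}\leq\rho$ on $[s_0,s_1]$.
\end{lemma}

\begin{proof}
Reducing $\rho$, we may assume that $W$ is analytic near $\overline B(c,\rho)$ and satisfies there the \L ojasiewicz inequality
\[
|W-W(c)|^\theta\leq C\norm{\nabla W},\qquad\theta\in[\tfrac12,1).
\]
In this proof $o(1)$ denotes a quantity tending to zero with $\eps$, uniformly in $y$, $s_0$ and $s_1$. By \eqref{eq:mono}, we have $\calE-W(c)=o(1)$ on $[s_0,s_1]$ and $\int_{s_0}^{s_1}\norm{y'}^2=o(1)$.

Let $[s_0,s_2]$ be the largest subinterval on which $y$ stays in $\overline B(c,\rho)$. On it, \eqref{eq:y} shows that $y'$ and $y''$ are bounded. So $(\norm{y'}^3)'\leq C\norm{y'}^2$, and therefore $y'=o(1)$. Put
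\[
R=\norm{y'}+\norm{\nabla W(y)}+\omega,\qquad
G=\calE-W(c)+\eta\inner{\nabla W(y)}{y'}-K\omega^2 .
\]
Then $G=o(1)$ on $[s_0,s_2]$. By \eqref{eq:y} and Young's inequality,
\[
\inner{\nabla W(y)}{y'}'\geq\tfrac12\norm{\nabla W(y)}^2-C\norm{y'}^2-C\omega^2 .
\]
Together with \eqref{eq:mono}, this gives $G'\geq kR^2>0$ if the constant $\eta>0$ is small and $K$ is large.

Since $R$ is bounded, we also have $|G|\leq|W(y)-W(c)|+CR^2\leq CR^{1/\theta}$. Hence
\[
\big(\operatorname{sgn}(G)\,|G|^{1-\theta}\big)'\geq kR,
\]
except at the one time where $G$ may vanish. Integrating, we find that the length of $y$ on $[s_0,s_2]$ is $o(1)$. For small $\eps$, the curve $y$ cannot reach the boundary of the ball, so $s_2=s_1$.
\end{proof}

Let us deduce \eqref{eq:shape}. For an expansive motion, \eqref{eq:MS} says that $y$ stays in a compact set on which $W$ is smooth. By \eqref{eq:y}, $y'$ and $y''$ are bounded. By \eqref{eq:mono}, $\calE$ converges and $y'$ is square integrable, so $y'\to0$. Integrating \eqref{eq:y} over unit intervals, we see that any accumulation point $c$ of $y$ is critical, and $\calE\to W(c)$. Lemma \ref{l:trap} now gives $y\to c$.

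\begin{remark}\label{r:nondeg}
Suppose that the clusters of $c$ are nondegenerate, that is, the kernel of $D^2W(c)$ comes only from rotations of the clusters. Then one can take $\theta=1/2$ above. Along a motion with limit shape $(a,c)$, the function $G$ increases to $0$ and $G'\geq k|G|$. So $\norm{y-c}\leq C|G|^{1/2}$ decays exponentially in $s$, and the motion is not exceptional. It is classical that all central configurations of two or three bodies are nondegenerate.
\end{remark}

For minimal clusters the following estimate is due to Wu \cite{Wu2}. Our proof is close to the one by which Yang and Zhang \cite{YZ} obtain exponential convergence in the parabolic case.

\begin{proposition}\label{p:rate}
If the limit shape $(a,c)$ of an expansive motion is locally minimal, then $x(t)=at+ct^{2/3}+O(t^{1/3})$.
\end{proposition}

\begin{proof}
Let $I(s)=\int_s^{+\infty}\norm{y'}^2$. For large $s$ we have $W(y)\geq W(c)$. By the identity in \eqref{eq:mono} and the Cauchy-Schwarz inequality,
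\[
-\tfrac12I'=\tfrac12\norm{y'}^2\geq W(c)-\calE\geq\tfrac13I-C\omega\sqrt I .
\]
Hence $(e^{s/3}\sqrt I)'\leq Ce^{-s/3}$ wherever $I>0$, and so $\sqrt I=O(e^{-s/3})$. Summing the lengths of $y$ over unit intervals gives $y-c=O(e^{-s/3})$.
\end{proof}

\section{Proof of the theorem of the bridge}\label{s:bridge}

We need two facts about minimizers. The first says that they are almost straight, and its proof uses Marchal's idea of averaging. The second says that a corner has a definite cost.

\begin{lemma}\label{l:straight}
Let $\sigma:[0,\tau]\to E^N$ minimize the action among the curves with the same ends and duration, and put $v(t)=(\sigma(t)-\sigma(0))/t$. Then $\norm{v(t)-v(\tau)}\leq Ct^{-1/3}$ for $0<t\leq\tau$, where $C$ depends only on $E$ and the masses.
\end{lemma}

\begin{proof}
Let $B$ be the unit ball of $E$. On $[0,t]$, compare $\sigma$ with the curves
\[
r\mapsto\sigma(0)+r\,v(t)+\chi(r)\,\xi,\qquad\chi(r)=\min(r,t-r)^{2/3},\quad\xi\in B^N .
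\]
Their kinetic action is at most $\frac12t\norm{v(t)}^2+Ct^{1/3}$. Since $\dim E\geq2$, the average of $U(z+\chi\xi)$ over $\xi\in B^N$ is at most $C/\chi$, uniformly in $z$. So for some $\xi$ the integral of the potential is at most $Ct^{1/3}$. By minimality,
\[
\int_0^t\norm{\dot\sigma-v(t)}^2=\int_0^t\norm{\dot\sigma}^2-t\norm{v(t)}^2\leq Ct^{1/3}.
\]
For $t\leq t'\leq\min(2t,\tau)$ it follows that
\[
\norm{v(t)-v(t')}\leq\frac1t\int_0^t\norm{\dot\sigma-v(t')}\leq Ct^{-1/3}.
\]
We conclude by summing over dyadic scales.
\end{proof}

\begin{lemma}\label{l:corner}
Let $\sigma:[-l,l]\to\Omega$ be a continuous curve which is a motion on each half of the interval, and let $\zeta=\dot\sigma(0^+)-\dot\sigma(0^-)$. Suppose that
\[
\dist(\sigma,\Delta)\geq\rho,\qquad l\norm\zeta\leq K\rho,\qquad l^2\leq K\rho^3 .
\]
Then $\A(\sigma)-\phi_h(\sigma(-l),\sigma(l))\geq k\,l\norm\zeta^2$, where $k>0$ depends only on $K$ and the masses.
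\end{lemma}

\begin{proof}
Add $\lambda(l-|t|)\zeta$ to $\sigma$, with $0<\lambda\leq1/(2K)$. The new curve stays at distance at least $\rho/2$ from $\Delta$. The first variation of the action is $-\lambda l\norm\zeta^2$, and the remainder is at most $\lambda^2l\norm\zeta^2(1+Cl^2\rho^{-3})$. It suffices to take $\lambda$ small in terms of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bridge}]
Let $(a_i,c_i)$ be the limit shape of $\gamma_i$, and let $u=b_{\gamma_2}$. By hypothesis both rays calibrate $u$. For large integers $n$, let $\sigma_n:[t_0,\tau_n]\to\Omega$ realize the distance from $\gamma_1(t_0)$ to $\gamma_2(n)$. By the definition of $u$,
\[
\delta_n:=\A(\sigma_n)-u(\gamma_1(t_0))+u(\gamma_2(n))\longrightarrow0 .
\]
Concatenate $\gamma_1|_{[t_0-1,t_0]}$, $\sigma_n$ and $\gamma_2|_{[n,2n]}$. The action of this curve exceeds the total decrease of $u$ by $\delta_n$. As $u$ is dominated, the action of any subarc exceeds the distance between its ends by at most $\delta_n$.

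\medskip\noindent
\emph{Step 1: the two corners.} A motion of energy $h$ has bounded speed as long as it stays away from $\Delta$. So Lemma \ref{l:corner} applies at $\gamma_1(t_0)$, with $l$ and $\rho$ independent of $n$, and gives $\dot\sigma_n(t_0)\to\dot\gamma_1(t_0)$. By continuous dependence on initial data, and since $\norm{\gamma_2(n)}\to+\infty$, we get $\tau_n\to+\infty$ and $\sigma_n\to\gamma_1$ in $C^1$ on compact intervals.

By \eqref{eq:MS}, the lemma also applies at $\gamma_2(n)$, with $\rho$ and $l$ equal to small multiples of $n^{2/3}$. It gives
\begin{equation}\label{eq:zeta}
\zeta_n:=\dot\gamma_2(n)-\dot\sigma_n(\tau_n)=o(n^{-1/3}).
\end{equation}

\medskip\noindent
\emph{Step 2: the asymptotic velocities agree.} Let $v_n$ be the mean velocity of $\sigma_n$. By Lemma \ref{l:straight},
\[
\Big\|\frac{\sigma_n(t)-\gamma_1(t_0)}{t-t_0}-v_n\Big\|\leq C(t-t_0)^{-1/3},\qquad t_0<t\leq\tau_n .
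\]
Letting $n\to\infty$ and then $t\to+\infty$, we find $v_n\to a_1$. On the other hand $v_n=(n/\tau_n)(a_2+o(1))$, and $\norm{a_1}^2=\norm{a_2}^2=2h$. If $h>0$, it follows that $n/\tau_n\to1$ and $a_1=a_2$. If $h=0$, both vectors vanish. We write $a$ for their common value.

The same inequality gives $t_*$ such that, for large $n$, the point $\sigma_n(t)/t$ stays in a small ball about $a$ for $t\in[t_*,\tau_n]$. Write $\sigma_n=at+t^{2/3}y_n$. Then $y_n$ satisfies \eqref{eq:y} and \eqref{eq:f} on $[\log t_*,\log\tau_n]$, with $M$ independent of $n$.

Let $\calE_n$ be the value of $\calE$ for $y_n$ at the final time $\log\tau_n$. Integrate \eqref{eq:mono} from $s$ to $\log\tau_n$, let $n\to\infty$, and then let $s\to+\infty$. We obtain
\begin{equation}\label{eq:liminf}
\liminf\calE_n\geq W(c_1).
\end{equation}

\medskip\noindent
\emph{Step 3: the limit shapes agree.} In terms of $v=t^{1/3}(\dot x-a)=y'+\frac23y$, we have
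\[
\calE=U_a(y)-\tfrac12\norm v^2+\tfrac23\inner yv-\tfrac19\norm y^2 .
\]
Since $\nabla U_a(c_2)=-\frac29c_2$, homogeneity and translation invariance give
\[
U_a(c_2)=\tfrac29\norm{c_2}^2,\qquad W(c_2)=\tfrac13\norm{c_2}^2,\qquad\inner{c_2}{a}=0 .
\]
Put $\theta_n=n/\tau_n$ and $\alpha_n=(n-\tau_n)\,\tau_n^{-2/3}$. By \eqref{eq:shape} and \eqref{eq:zeta}, the final values of $y$ and $v$ along $\sigma_n$ are
\[
y=\theta_n^{2/3}\big(c_2+o(1)\big)+\alpha_na,\qquad v=\theta_n^{-1/3}\big(\tfrac23c_2+o(1)\big).
\]
If $h>0$, then $\theta_n\to1$, and
\[
\calE_n=W(c_2)-\tfrac19\norm a^2\alpha_n^2+o(1+|\alpha_n|).
\]
If $h=0$, then $a=0$ and $c_2\neq0$. Moreover $U_a(y)=\frac12\norm v^2$, because $\sigma_n$ has zero energy. Hence
\[
\calE_n=\tfrac13W(c_2)\big[(4+o(1))\,\theta_n^{1/3}-(1+o(1))\,\theta_n^{4/3}\big].
\]
The function $4\theta^{1/3}-\theta^{4/3}$ has maximum $3$, attained only at $\theta=1$.

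In both cases $\limsup\calE_n\leq W(c_2)$, so $W(c_1)\leq W(c_2)$ by \eqref{eq:liminf}. The hypothesis is symmetric in the two rays, hence $W(c_1)=W(c_2)$ and $\calE_n\to W(c_2)$. The two formulas now force $\alpha_n\to0$ if $h>0$, and $\theta_n\to1$ if $h=0$. In either case,
\[
\tau_n/n\to1\qquad\text{and}\qquad y_n(\log\tau_n)\to c_2 .
\]

Given $\rho>0$, let $\eps$ be provided by Lemma \ref{l:trap} for $c_1$. Choose $s_0\geq\log t_*$ so large that $\gamma_1$ satisfies the condition at $s_0$ with strict inequality. For large $n$ the lemma applies to $y_n$, and gives
\begin{equation}\label{eq:trapped}
\norm{y_n-c_1}\leq\rho\quad\text{on }[s_0,\log\tau_n].
\end{equation}
As $\rho$ is arbitrary, $c_1=c_2$. We write $c$ for this point.

\medskip\noindent
\emph{Step 4: the linear estimate.} By \eqref{eq:trapped}, the curve $\sigma_n$ stays at distance at least $kn^{2/3}$ from $\Delta$ on $[\tau_n-n/2,\tau_n]$. Thanks to \eqref{eq:zeta}, we can apply Lemma \ref{l:corner} once more, now with $l=n/2$. We get the better estimate $\zeta_n=o(n^{-1/2})$.

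The difference $w_n=\sigma_n-\gamma_2$ satisfies
\[
t^2\ddot w_n=(Q+P_n)\,w_n,\qquad Q+P_n=t^2\int_0^1D^2U(\gamma_2+\lambda w_n)\,d\lambda .
\]
By \eqref{eq:trapped}, for each $\eta>0$ there is $t_1$ such that $\norm{P_n}\leq\eta$ on $[t_1,\tau_n]$ for all large $n$. Put $Z_n=(w_n,t\dot w_n)$. At the final time,
\[
w_n(\tau_n)=\int_{\tau_n}^n\dot\gamma_2\,dt,\qquad\dot w_n(\tau_n)=\int_{\tau_n}^n\ddot\gamma_2\,dt-\zeta_n .
\]
Since $\tau_n/n\to1$ and $\ddot\gamma_2=t^{-4/3}(-\frac29c+o(1))$, this gives
\[
Z_n(\tau_n)=\lambda_n\big(Z_*+o(1)\big)+o(\sqrt n),
\]
where
\[
\begin{array}{lll}
Z_*=(a,0),&\lambda_n=n-\tau_n&\text{if } h>0,\\[2pt]
Z_*=(c,-c/3),&\lambda_n=\frac23(n-\tau_n)\,n^{-1/3}&\text{if } h=0 .
\end{array}
\]
We have $Qa=0$, and $Qc=\frac49c$ by homogeneity. So in the notation of the Appendix, $Z_*$ is an eigenvector of $\mathsf M$ with exponent $0$ or $-1/3$. For every $\beta>0$ which is not an exponent, we deduce
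\[
\norm{Z_n^+(\tau_n)}\leq\norm{Z_n^-(\tau_n)}+o(\sqrt{\tau_n}).
\]

Lemma \ref{l:linear}(a) now applies, and $Z_n(t_1)$ is bounded in $n$. Therefore
\[
\norm{Z_n(t)}\leq Ct^\beta+(t/\tau_n)^\beta\,o(\sqrt{\tau_n})\qquad\text{on }[t_1,\tau_n].
\]
Taking $\beta\in(\frac12,\frac12+\eps)$ gives (i), since the $w_n$ are uniformly bounded on $[t_0,t_1]$. Taking $\beta\in(0,\frac12)$ and $t=\tau_n$ gives (ii).
\end{proof}

\section{Rays with a non minimal limit shape}

\subsection{Motions which are eventually rays}

Following Wu \cite{Wu2}, we derive minimality from a global quadratic lower bound for the potential, combined with a Hardy inequality. The new point is that for flat clusters the optimal bound comes from the convexity of $U$ as a function of the squared mutual distances.

Convexity of $r\mapsto r^{-1/2}$ gives, for all $z\neq0$ and $\xi$ in $E$,
\begin{equation}\label{eq:convex}
\frac1{|z+\xi|}\geq\frac1{|z|}-\frac{\inner z\xi_E}{|z|^3}-\frac{|\xi|^2}{2|z|^3}.
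\end{equation}
For a cluster $K$ with potential $U_K$, define a symmetric operator on $E^K$ by
\[
\inner{B_K(y)\,\xi}{\xi}=\sum_{i<j\in K}m_im_j\,\frac{|\xi_i-\xi_j|^2}{|y_i-y_j|^3}.
\]
Up to normalization, it is the Wintner-Conley matrix of \cite{AC}. Summing \eqref{eq:convex} over the pairs in $K$, we get
\begin{equation}\label{eq:B}
U_K(y+\xi)\geq U_K(y)+\inner{\nabla U_K(y)}{\xi}-\tfrac12\inner{B_K(y)\,\xi}{\xi}\qquad\text{for all }\xi .
\end{equation}
In particular $D^2U_K\geq-B_K$.

Suppose that the cluster $c_K$ lies in a hyperplane with unit normal $n$. The operator $B_K$ acts in the same way on each coordinate of $E$. So it has a top eigenvector all of whose components are multiples of $n$. On such vectors $D^2U_K(c_K)=-B_K(c_K)$. Therefore
\begin{equation}\label{eq:flat}
-\norm{B_K(c_K)}\text{ is the least eigenvalue of }D^2U_K(c_K),\quad\text{so}\quad\norm{B_K(c_K)}\leq\nu .
\end{equation}

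We also note that $c_K$ is minimal if and only if it is a global minimum of $W_K=U_K+\frac19\norm\cdot^2$. This is seen by minimizing $W_K$ first over translations and dilations.

\begin{proposition}\label{p:ray}
Let $x$ be a non exceptional expansive motion. Suppose that its limit shape has $\nu\leq1/4$, and that each cluster is minimal or flat. Then $x$ is a geodesic ray from some time on.
\end{proposition}

\begin{proof}
We claim that, with $q$ as in Subsection \ref{ss:jacobi}, for large $t$ and all $\xi\in E^N$,
\begin{equation}\label{eq:global}
U(x(t)+\xi)\geq U(x(t))+\inner{\nabla U(x(t))}{\xi}-\tfrac12q(t)\norm\xi^2 .
\end{equation}
By \eqref{eq:convex}, the pairs in different clusters contribute an error $O(t^{-3})\norm\xi^2$. Since $\norm\xi^2=\sum_K\norm{\xi_K}^2$, it suffices to treat each cluster separately.

For a flat cluster we use \eqref{eq:B}. By \eqref{eq:flat},
\[
t^2\norm{B_K(x_K(t))}=\norm{B_K(y_K)}\leq\nu+C\norm{y-c}.
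\]
As $x$ is not exceptional, this is at most $\frac14+Ct^{-\kappa}$ for some $\kappa>0$ and all large $t$.

For a minimal cluster we argue as in \cite{Wu2}. For $y$ close to $c_K$ and all $\xi$,
\[
W_K(y+\xi)\geq W_K(y)+\inner{\nabla W_K(y)}{\xi}-\tfrac1{72}\norm\xi^2 .
\]
For $\xi$ in a small ball this follows from $D^2W_K(c_K)\geq0$. Outside that ball it follows from $W_K\geq W_K(c_K)$, because $W_K(y)\to W_K(c_K)$ and $\nabla W_K(y)\to0$ as $y\to c_K$. So $U_K$ satisfies the same inequality with $\frac1{72}+\frac19=\frac18$ in place of $\frac1{72}$. By homogeneity the constant at $x_K(t)$ is $1/(8t^2)\leq q/2$. This proves \eqref{eq:global}.

Choose $t_1$ so that \eqref{eq:barrier} and \eqref{eq:global} hold for $t\geq t_1$. If $\xi\in H^1([t_1,T],E^N)$ vanishes at both ends, then
\[
\A(x+\xi)-\A(x)\geq\frac12\int_{t_1}^T\big(\norm{\dot\xi}^2-q\norm\xi^2\big)\,dt\geq\frac12\int_{t_1}^T\big\|\dot\xi-(\dot\psi/\psi)\,\xi\big\|^2dt\geq0 .
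\]
Thus $x$ is minimizing among curves of the same duration.

It remains to free the time. Let $\sigma$ join $x(t_1)$ to $x(t_2)$ in time $t_2-t_1+d$. For large $T$, continue $\sigma$ by the arc $x|_{[t_2,T]}$, reparametrized linearly so that it lasts $T-t_2-d$. Its duration is multiplied by $1+\lambda$, with $\lambda=O(1/T)$. Since $x$ has energy $h$, we have on $[t_2,T]$
\[
P:=\int\tfrac12\norm{\dot x}^2=\int(U+h)=O(T).
\]
So the reparametrization increases the action by $P\lambda^2/(1+\lambda)=O(1/T)$. The resulting curve has the same ends and duration as $x|_{[t_1,T]}$. Therefore $\A(x|_{[t_1,t_2]})\leq\A(\sigma)+O(1/T)$, and we let $T\to+\infty$.
\end{proof}

\subsection{Motions with a prescribed second term}

The next statement is a standard perturbation result. For constructions of this kind, see \cite{Wu1}.

\begin{proposition}\label{p:exist}
Let $(a,c)$ be a limit shape with $\nu\leq1/4$, and let $1/3<\mu<2/3$. Let $\xi=O(t^\mu\log t)$ be a solution of $t^2\ddot\xi=Q\xi$, possibly zero. Then there is a motion
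\[
x(t)=at+ct^{2/3}+\xi(t)+o(t^\mu).
\]
\end{proposition}

\begin{proof}
The curve $at+ct^{2/3}+\xi+p$ is a motion if and only if $t^2\ddot p=Qp+g(t,p)$, where
\[
g(t,p)=t^2\,\nabla U(at+ct^{2/3}+\xi+p)+\tfrac29ct^{2/3}-Q(\xi+p).
\]
Choose $\beta\in(2\mu-\frac23,\mu)$ which is not an exponent, and note that $\beta>0$. Then
\[
g(t,0)=O(1+t^{-2/3}\norm\xi^2)=o(t^\beta).
\]
Also $\partial_pg\to0$ as $t\to+\infty$, uniformly for $\norm p\leq t^\beta$. So Lemma \ref{l:linear}(c) applies.
\end{proof}

\subsection{Proofs of Theorem \ref{t:flat} and Corollary \ref{c:euler}}

\begin{proof}[Proof of Theorem \ref{t:flat}]
Suppose first that $\dim E\geq N-1$. A cluster which is not flat then consists of all the bodies, placed at the vertices of a nondegenerate simplex. Near such a configuration the mutual distances vary independently. On centered configurations,
\[
W=\sum_{i<j}m_im_j\Big(\frac1{r_{ij}}+\frac{r_{ij}^2}{9(m_1+\dots+m_N)}\Big).
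\]
Each term has a single critical point, which is its global minimum. Hence the cluster is minimal.

Assertion (iii) is Lemma \ref{l:quarter}, and the last assertion is Proposition \ref{p:ray}. If $\nu\leq1/4$, the motions given by Proposition \ref{p:exist} are not exceptional, so they are eventually rays. In particular, rays with limit shape $(a,c)$ exist.

If $\nu\leq2/9$, then \eqref{eq:B} and \eqref{eq:flat} show that each flat cluster is a global minimum of $W_K$. So all the clusters are minimal, and (i) follows from Theorem \ref{t:min}.

If $2/9<\nu\leq1/4$, let $e$ be a unit vector with $Qe=-\nu e$, and put
\[
\mu_\pm=\tfrac12\pm\sqrt{\tfrac14-\nu}\ \in\big(\tfrac13,\tfrac23\big).
\]
Take $\xi=t^{\mu_+}e$ if $\nu<1/4$, and $\xi=\sqrt t\log t\;e$ if $\nu=1/4$. Applying Proposition \ref{p:exist} to $\lambda\xi$, for $\lambda\in\R$, we obtain non exceptional rays $\gamma_\lambda$ with
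\[
\gamma_\lambda-\gamma_{\lambda'}=(\lambda-\lambda')\,\xi+o(t^{\mu_+}).
\]
For $\lambda\neq\lambda'$ this is not $O(\sqrt t)$. By Theorem \ref{t:main}, the two Busemann functions do not differ by a constant. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:euler}]
The bodies of $c$ lie at the points $-\rho,0,\rho$ of a line, where $(m+\frac14)\rho^{-3}=\frac29$. On each coordinate of $E$, the operator $B$ has the eigenvectors $(1,1,1)$, $(-1,0,1)$ and $(1,-2/m,1)$. Their eigenvalues are $0$, $2/9$ and $(m+2)\rho^{-3}$. By \eqref{eq:flat},
\[
\nu=\frac{8\,(m+2)}{9\,(4m+1)}>\frac29 .
\]
In particular $c$ is not even locally minimal. We have $\nu\leq1/4$ exactly when $m\geq55/4$, which is the threshold for spiraling familiar from the isosceles problem \cite{Dev}. For these masses $\nu$ takes every value in $(2/9,1/4]$.

By Theorem \ref{t:flat}, the motion $ct^{2/3}$ is eventually a ray if and only if $m\geq55/4$. This motion is fixed by the scalings $x(t)\mapsto\lambda^{-2/3}x(\lambda t)$, which preserve rays of zero energy. So it is then a ray on $[t_1,+\infty)$ for every $t_1>0$. Its action on $[0,t_1]$ tends to zero with $t_1$, hence it is a ray on $[0,+\infty)$.

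Given $f$, choose $m$ so that $\nu=\mu(1-\mu)$, with $\mu=1/2$ in the logarithmic case. Then $f(t)e$ solves $t^2\ddot\xi=Q\xi$, where $e$ is a unit vector with $Qe=-\nu e$. Apply Propositions \ref{p:exist} and \ref{p:ray} with $\xi=f(t)e$ and with $\xi=0$. This gives the two rays, and Theorem \ref{t:main} compares their Busemann functions.

For $h>0$, add a fourth body and take $a=(0,0,0,a_4)$ with $\norm a^2=2h$. The value of $\nu$ does not change, and the same construction applies.
\end{proof}

\appendix
\section{A lemma on linear equations}

Let $Q\geq-1/4$ be a symmetric operator on $E^N$. For a curve $\xi$ we write $Z=(\xi,t\dot\xi)$. In the variable $s=\log t$, the equation $t^2\ddot\xi=Q\xi$ becomes $Z'=\mathsf MZ$, where
\[
\mathsf M=\begin{pmatrix}0&1\\Q&1\end{pmatrix}.
\]
We call the eigenvalues of $\mathsf M$ \emph{exponents}. They are the roots of $\mu(\mu-1)=\lambda$, with $\lambda$ an eigenvalue of $Q$, so they are real. The eigenvectors are the pairs $(e,\mu e)$ with $Qe=\lambda e$.

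Fix a real number $\beta$ which is not an exponent. Let $\Pi^-$ and $\Pi^+$ be the spectral projections for the exponents below and above $\beta$, and write $Z^\pm=\Pi^\pm Z$. The following facts are standard consequences of the exponential dichotomy.

\begin{lemma}\label{l:linear}
\emph{(a)} For each $K\geq0$ there are $\eta,C>0$ with the following property. Suppose that $t^2\ddot\xi=(Q+P(t))\,\xi$ on $[t_1,t_2]$, that $\norm P\leq\eta$, and that $\norm{Z^+(t_2)}\leq K\norm{Z^-(t_2)}+\delta$ with $\delta\geq0$. Then on $[t_1,t_2]$,
\[
\norm{Z(t)}\leq C\big((t/t_1)^\beta\norm{Z(t_1)}+(t/t_2)^\beta\delta\big).
\]

\emph{(b)} If $\beta>1/2$, there is $K$ such that $\norm{Z^+}\leq K\norm{Z^-}$ for all $Z\in\{0\}\times E^N$.

\emph{(c)} Let $g(t,p)$ be continuous for large $t$ and $\norm p\leq t^\beta$. Suppose that $g(t,0)=o(t^\beta)$, and that the Lipschitz constant of $g(t,\cdot)$ tends to zero as $t\to+\infty$. Then the equation $t^2\ddot p=Qp+g(t,p)$ has a solution on a half-line with $\norm p+t\norm{\dot p}=O(t^\beta)$.
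\end{lemma}

\begin{proof}
There is $\kappa>0$ such that, for $s\geq0$,
\[
\norm{e^{s\mathsf M}\Pi^-}\leq Ce^{(\beta-\kappa)s},\qquad\norm{e^{-s\mathsf M}\Pi^+}\leq Ce^{-(\beta+\kappa)s}.
\]

(a) Let $m$ be the maximum of $t^{-\beta}\norm{Z(t)}$ on $[t_1,t_2]$. We use variation of constants, forward for $Z^-$ and backward for $Z^+$. It gives
\[
t^{-\beta}\norm{Z^-(t)}\leq C\big(t_1^{-\beta}\norm{Z(t_1)}+\eta m\big),\qquad
t^{-\beta}\norm{Z^+(t)}\leq C\big(t_2^{-\beta}\norm{Z^+(t_2)}+\eta m\big).
\]
Combining these with the condition at $t_2$, we get
\[
m\leq C(1+K)\big(t_1^{-\beta}\norm{Z(t_1)}+\eta m\big)+Ct_2^{-\beta}\delta .
\]
For small $\eta$ the term $\eta m$ is absorbed by the left hand side.

(b) Exponents larger than $1/2$ have no Jordan blocks, and distinct ones come from distinct eigenvalues of $Q$. So a nonzero vector in the range of $\Pi^+$ has a nonzero first component. This means that $\Pi^-$ is injective on $\{0\}\times E^N$, which gives the inequality.

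(c) Let $F(s,Z)=(0,g(e^s,p))$, where $p$ is the first component of $Z$. Consider the map
\[
Z\longmapsto\int_{s_1}^se^{(s-r)\mathsf M}\,\Pi^-F(r,Z(r))\,dr-\int_s^{+\infty}e^{(s-r)\mathsf M}\,\Pi^+F(r,Z(r))\,dr .
\]
For large $s_1$, it is a contraction of the closed unit ball for the norm $\sup_{s\geq s_1}e^{-\beta s}\norm{Z(s)}$. Its fixed point is the required solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGW} M. Akian, S. Gaubert and C. Walsh, \emph{The max-plus Martin boundary}, Doc. Math. 14 (2009).

\bibitem{AC} A. Albouy and A. Chenciner, \emph{Le probl\`eme des $n$ corps et les distances mutuelles}, Invent. Math. 131 (1998).

\bibitem{BS} V. Barutello and S. Secchi, \emph{Morse index properties of colliding solutions to the $N$-body problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

\bibitem{BPT} D. Berti, D. Polimeni and S. Terracini, \emph{On the regularity of solutions to the Hamilton-Jacobi equations for the $N$-body problem}, arXiv:2507.19170.

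\bibitem{BM} J. M. Burgos and E. Maderna, \emph{Geodesic rays of the $N$-body problem}, Arch. Ration. Mech. Anal. 243 (2022).

\bibitem{Che} A. Chenciner, \emph{Action minimizing solutions of the Newtonian $n$-body problem: from homology to symmetry}, Proceedings of the ICM, Beijing 2002, vol. III.

\bibitem{dLM} A. da Luz and E. Maderna, \emph{On the free time minimizers of the Newtonian $N$-body problem}, Math. Proc. Cambridge Philos. Soc. 156 (2014).

\bibitem{Dev} R. Devaney, \emph{Triple collision in the planar isosceles three body problem}, Invent. Math. 60 (1980).

\bibitem{Gre} L. W. Green, \emph{A theorem of E. Hopf}, Michigan Math. J. 5 (1958).

\bibitem{HJ} A. Haraux and M. A. Jendoubi, \emph{Convergence of solutions of second-order gradient-like systems with analytic nonlinearities}, J. Differential Equations 144 (1998).

\bibitem{Har} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

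\bibitem{Mad} E. Maderna, \emph{Minimizing configurations and Hamilton-Jacobi equations of homogeneous $N$-body problems}, Regul. Chaotic Dyn. 18 (2013).

\bibitem{MV1} E. Maderna and A. Venturelli, \emph{Viscosity solutions and hyperbolic motions: a new PDE method for the $N$-body problem}, Ann. of Math. 192 (2020).

\bibitem{MV2} E. Maderna and A. Venturelli, \emph{Uniqueness of hyperbolic Busemann functions in the Newtonian $N$-body problem}, arXiv:2410.23164.

\bibitem{Mar} C. Marchal, \emph{How the method of minimization of action avoids singularities}, Celestial Mech. Dynam. Astronom. 83 (2002).

\bibitem{MS} C. Marchal and D. Saari, \emph{On the final evolution of the $n$-body problem}, J. Differential Equations 20 (1976).

\bibitem{MMS} R. Moeckel, R. Montgomery and H. S\'anchez Morgado, \emph{Free time minimizers for the three-body problem}, Celestial Mech. Dynam. Astronom. 130 (2018).

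\bibitem{PS} B. Percino and H. S\'anchez-Morgado, \emph{Busemann functions for the $N$-body problem}, Arch. Ration. Mech. Anal. 213 (2014).

\bibitem{PT} D. Polimeni and S. Terracini, \emph{On the existence of minimal expansive solutions to the $N$-body problem}, Invent. Math. 238 (2024).

\bibitem{Pol} H. Pollard, \emph{The behavior of gravitational systems}, J. Math. Mech. 17 (1967).

\bibitem{WY} Z. Wang and G. Yu, \emph{No infinite spin in the $n$-body problem in all dimensions}, arXiv:2609.33250.

\bibitem{Wu1} Y. Wu, \emph{Expansive solutions with prescribed asymptotics of the classical $N$-body problem}, arXiv:2606.11509.

\bibitem{Wu2} Y. Wu, \emph{Rigidity and existence of profiled expansive solutions of the $N$-body problem with homogeneous potentials}, arXiv:2611.11945.

\bibitem{YZ} P. Yang and S. Zhang, \emph{Strong stable manifolds and uniqueness of parabolic rays in the Newtonian $N$-body problem}, arXiv:2610.14972.

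\end{thebibliography}

\end{document}
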